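\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\y}{\mathbf y}
\newcommand{\D}{\mathbf D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Yn}{Y_{\mathrm{norm}}}
\newcommand{\yy}[1]{\mathbf y^{\langle #1\rangle}}
\DeclareMathOperator{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The exact range of sectorial normalization]{The exact range of sectorial normalization for doubly-resonant saddle-nodes in $(\C^3,0)$}
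\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bittmann proved that a doubly-resonant saddle-node in $(\C^3,0)$ has a $1$-summable normalization if it is div-integrable and its residue has positive real part. We determine, with no assumption on the vector field, the formal classes in which sectorial normalization always holds. They are the div-integrable classes whose residue is non-zero with non-negative real part, and the classes with a formal first integral $y_1y_2+\cdots$. In these classes the normalization is $1$-summable. Every other class contains a vector field which cannot be normalized even over a thin sector around the directions $\arg(\pm i\lambda)$. For non-degenerate div-integrable vector fields whose residue has negative real part, we recover a normalization theorem by cutting the domain into finitely many sectors of a first integral.
\end{abstract}

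\keywords{Singular vector field, irregular singularity, resonant singularity, sectorial normalization, Gevrey-1 summability}

\maketitle

\section{Introduction}

We study germs of holomorphic vector fields at the origin of $\C^3$ of the form
\begin{equation}\label{eq:Y}
Y=x^2\partial_x+\big(-\lambda y_1+F_1(x,\y)\big)\partial_{y_1}+\big(\lambda y_2+F_2(x,\y)\big)\partial_{y_2},
\end{equation}
where $\y=(y_1,y_2)$, $\lambda\in\C^*$, and $F_1,F_2$ have order at least two. They are called (diagonal) \textbf{doubly-resonant saddle-nodes}. For generic parameters they describe the point at infinity of the first five Painlev\'e equations \cite{Yo}.

In dimension two, every saddle-node is normalizable over sectors. This is the theorem of Hukuhara, Kimura and Matuda \cite{HKM}, on which the classification of Martinet and Ramis \cite{MR} rests. The known analogues for \eqref{eq:Y} all carry extra hypotheses.

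Shimomura \cite{Sh} and Stolovitch \cite{St} assume that $Y$ is linear on $\{x=0\}$, and impose a positivity condition on the formal exponents. Bittmann \cite{B2} asks only that the foliation on $\{x=0\}$ be linearizable and that the residue have positive real part. He obtains sectorial normalizing maps and their weak $1$-summability. In \cite{B3} he proves $1$-summability and an analytic classification under the same two hypotheses. This is the closest earlier result to ours. Takano \cite{Ta} and Klime\v s \cite{Kl} treat Hamiltonian systems, which have zero residue and a formal first integral.

Similar positivity conditions appear for $1$-resonant vector fields \cite{BS} and diffeomorphisms \cite{CS}. The summable normal forms of \cite{BD,DK} need no sign condition, but for the eigenvalues $\mp\lambda$ they keep infinitely many non-resonant monomials.

\subsection{Scope of the paper}

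One would like to know whether Bittmann's two hypotheses can be dropped. We show that they cannot, and we find the necessary and sufficient condition which replaces them. We also prove a substitute for his theorem when the residue has negative real part.

Our positive results combine integration along paths tangent to the foliation, as in Teyssier \cite{Te} and Bittmann \cite{B2}, with a fixed-point argument in the tradition of \cite{HKM,St}. Summability is deduced from the Ramis--Sibuya theorem, as in \cite{MR,B3}. The negative result rests on a family of perturbations whose normalization reduces exactly to one linear equation.

\subsection{Definitions and main results}

All changes of coordinates are \emph{fibered}, that is, they preserve $x$. Formal ones are tangent to the identity. We write
\[
v=y_1y_2,\qquad \cC=-y_1\partial_{y_1}+y_2\partial_{y_2},\qquad \cE=\tfrac12\left(y_1\partial_{y_1}+y_2\partial_{y_2}\right).
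\]
A \textbf{sectorial diffeomorphism} over a sector $S$ is a fibered holomorphic embedding $\Phi$ of $S\times\D$, where $\D$ is a polydisc centered at $0$, such that $\Phi=\Id+O(\|(x,\y)\|^2)$. For $0<\epsilon<\pi/2$ we put
\[
S_\pm(r,\epsilon)=\left\{0<|x|<r,\ \left|\arg\frac{\pm x}{i\lambda}\right|<\frac\pi2+\epsilon\right\}.
\]

\begin{defn}
Let $Y$ be as in \eqref{eq:Y}.
\begin{itemize}
\item The \textbf{residue} $\res(Y)$ is the sum of the coefficient of $xy_1$ in $F_1$ and the coefficient of $xy_2$ in $F_2$. We call $Y$ \textbf{non-degenerate} if $\res(Y)\notin\mathbb Q_{\le0}$.
\item We call $Y$ \textbf{div-integrable} if $Y|_{x=0}$ is analytically conjugate to the product of a unit and a linear vector field.
\item The \textbf{formal class} $[Y]$ is the set of analytic vector fields formally conjugate to $Y$.
\item An \textbf{analytic normal form} is a vector field
\begin{equation}\label{eq:PD}
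N=x^2\partial_x+\omega(x,v)\,\cC+g(x,v)\,\cE,
\end{equation}
with $\omega,g\in\C\{x,v\}$, $\omega(0,0)=\lambda$ and $g(0,0)=0$.
\end{itemize}
\end{defn}

The first two items are taken from \cite{B2}. The vector fields \eqref{eq:PD} are all the convergent Poincar\'e--Dulac normal forms of type \eqref{eq:Y}. Here is what was known.

\begin{thm}[Bittmann \cite{B1,B2,B3}]\label{thm:B}
If $Y$ is non-degenerate, there is a unique formal diffeomorphism $\hat\Phi$ such that $\hat\Phi_*Y$ has the form
\[
\Yn=x^2\partial_x+\big(-\lambda+a_1x+c_1(v)\big)y_1\partial_{y_1}+\big(\lambda+a_2x+c_2(v)\big)y_2\partial_{y_2},
\]
with $a_1,a_2\in\C$ and $c_1,c_2\in v\C[[v]]$. If moreover $Y$ is div-integrable and $\Re\res(Y)>0$, then $\Yn$ converges and $\hat\Phi$ is $1$-summable in every direction other than $\arg(\pm\lambda)$.
\end{thm}

\begin{defn}
We say that $Y$ is \textbf{sectorially normalizable} if a sectorial diffeomorphism, over some sector containing one of the directions $\arg(\pm i\lambda)$, conjugates $Y$ to an analytic normal form belonging to $[Y]$.
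\end{defn}

This is a very weak requirement. The sector may be thin, and no asymptotic expansion is asked for.

\begin{defn}
We say that $Y$ is \textbf{stable} if one of the following holds:
\begin{itemize}
\item[(S1)] $Y$ is div-integrable, $\res(Y)\ne0$ and $\Re\res(Y)\ge0$;
\item[(S2)] $Y$ has a formal first integral of the form $y_1y_2+O(\|(x,\y)\|^3)$.
\end{itemize}
\end{defn}

Our main result makes no assumption on $Y$.

\begin{thm}\label{thm:main}
For every doubly-resonant saddle-node $Y$, the following are equivalent:
\begin{enumerate}
\item $Y$ is stable;
\item every element of $[Y]$ is conjugate to an analytic normal form by a formal diffeomorphism which is $1$-summable in every direction other than $\arg(\pm\lambda)$;
\item every element of $[Y]$ is sectorially normalizable.
\end{enumerate}
In particular, sectorial normalization holds throughout a non-degenerate formal class if and only if the class is div-integrable and $\Re\res(Y)\geq0$.
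\end{thm}

It follows from two more precise statements.

\begin{thm}\label{thm:pos}
Let $Y$ be stable, with residue $a$. There is a formal diffeomorphism $\hat\Phi$ conjugating $Y$ to
\begin{equation}\label{eq:N}
N=x^2\partial_x+\big(\lambda+c(v)+x\,d(v)\big)\cC+ax\,\cE,\qquad c\in v\C\{v\},\quad d\in\C\{v\},
\end{equation}
which is $1$-summable in every direction other than $\arg(\pm\lambda)$. For every $\epsilon$ and small $r$, its sums $\Phi_\pm$ are sectorial diffeomorphisms over $S_\pm(r,\epsilon)$ conjugating $Y$ to $N$. They are the only such conjugacies asymptotic to $\hat\Phi$. If $a\ne0$, then $N=\Yn$ and $\hat\Phi$ is the map of Theorem~\ref{thm:B}.
\end{thm}

\begin{thm}\label{thm:neg}
Let $N$ be an analytic normal form which is not stable, and let $M\ge2$. There is $A\in x^Mv^M\C\{x,v\}$ such that
\[
Y_A=N+A(x,v)\,y_2\,\cC
\]
belongs to $[N]$, and no sectorial diffeomorphism over a sector containing one of the directions $\arg(\pm i\lambda)$ conjugates $Y_A$ to an analytic normal form.
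\end{thm}

For a concrete illustration, the rational vector field
\begin{equation}\label{eq:ex}
x^2\partial_x+\Big(1+\frac{x^2y_2}{1-y_1y_2}\Big)\cC+ax\,\cE
\end{equation}
is sectorially normalizable if and only if $\Re a\ge0$ (see Remark~\ref{rem:last}).

When $\Re a<0$, the first integral $vx^{-a}$ of $\Yn$ tends to $0$ with $x$. Normalization becomes possible again if this first integral is also confined to a sector.

\begin{thm}\label{thm:cut}
Let $Y$ be non-degenerate and div-integrable, with residue $a$ such that $\Re a<0$. Then $\Yn$ converges, and the coefficients of $\hat\Phi$, as a series in $x$, converge on a common polydisc. For every $\epsilon$ and each sign, there are $r,\eta>0$ and a polydisc $\D$ with the following properties.
\begin{enumerate}
\item For every $\vartheta\in\R$ there is a fibered holomorphic embedding $\Psi_\vartheta$ of
\[
W_\vartheta=\left\{(x,\y)\in S_\pm(r,\epsilon)\times\D:\ v\neq0,\ |\arg(vx^{-a})-\vartheta|<\eta\right\}
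\]
which conjugates $\Yn$ to $Y$. It has $\hat\Phi^{-1}$ as asymptotic expansion in $x$, uniformly in $\y$.
\item Finitely many of the images $\Psi_\vartheta(W_\vartheta)$ cover a set $S_\pm(r',\epsilon)\times\D'$, with the exception of two surfaces invariant by $Y$.
\end{enumerate}
\end{thm}

\begin{rem}
No arithmetic condition is needed in Theorem~\ref{thm:cut}, even for negative irrational $a$. Div-integrability cannot be removed from it, because the coefficients of $\hat\Phi$ then diverge in general (Remark~\ref{rem:last}). We do not claim that the maps $\Psi_\vartheta$ are unique. We give no substitute normalization for the remaining unstable classes, and no analytic classification in any unstable class.
\end{rem}

\subsection{Outline of the paper}

Section~2 fixes notation and lists the classical results we use. Section~3 normalizes $Y$ up to a flat remainder. Section~4 removes this remainder and proves Theorem~\ref{thm:cut}. Section~5 proves Theorem~\ref{thm:pos}. Section~6 proves Theorems~\ref{thm:neg} and~\ref{thm:main}.

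\section{Background}

\subsection{Conventions and weights}

After dividing $Y$ and $x$ by $\lambda$, \emph{we assume from now on that $\lambda=1$}. We put $z=1/x$, so that $x^2\partial_x=-\partial_z$, and we use the same letter for a sector in $x$ and its image in $z$.

A function is \emph{flat} if it is $O(|x|^\ell)$ for every $\ell$. It is \emph{exponentially small} if it is $O(e^{-c/|x|})$ for some $c>0$. Both estimates are uniform in the other variables. To \emph{shrink} a domain is to reduce its radii, and to reduce its opening by an arbitrarily small amount. We write $\D_\rho=\{|y_1|,|y_2|<\rho\}$, and we identify a vector field $G_1\partial_{y_1}+G_2\partial_{y_2}$, called \emph{vertical}, with the pair $(G_1,G_2)$.

Put $J_1=-1$, $J_2=1$ and $J=\operatorname{diag}(J_1,J_2)$. The monomial $y_1^{j_1}y_2^{j_2}$ has \emph{weight} $j_2-j_1$. In the $i$-th component of a map or vector field it has weight $j_2-j_1-J_i$. Terms of weight $0$ are called \emph{resonant}.

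Let $\yy n=y_2^n$ for $n\ge0$ and $\yy n=y_1^{-n}$ for $n\le0$. A holomorphic function decomposes as $f=\sum_{n\in\mathbb Z}f_n(x,v)\yy n$. Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
|f_n|\le2\rho^{-|n|}\sup_{\D_\rho}|f|\qquad\text{for }|v|\le\rho^2/2 .
\end{equation}
For $N$ as in \eqref{eq:PD}, the Lie derivative acts by
\begin{equation}\label{eq:modes}
\cL_N\big(f_n\yy n\big)=\Big(Xf_n+\big(n\omega+\tfrac{|n|}2g\big)f_n\Big)\yy n,\qquad X:=x^2\partial_x+g\,v\partial_v .
\end{equation}
Along a leaf of $X$ parametrized by $z$ we have $X=-d/dz$. So the equation $Xf+qf=h$ is equivalent to
\begin{equation}\label{eq:var}
f(z)=e^{-\int_z^{z_1}q}f(z_1)+\int_z^{z_1}e^{-\int_z^{z'}q}\,h(z')\,dz' .
\end{equation}

\subsection{Classical results}

\begin{itemize}
\item \emph{Brjuno} (see \cite{Mar}). If $Y|_{x=0}$ is formally conjugate to the product of a unit and $\cC$, then it is analytically so.
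\item \emph{Borel--Ritt} \cite{Ba}. A series in $x$ whose coefficients are bounded and holomorphic on $\D$ is the uniform asymptotic expansion of a holomorphic function on $S\times\D$, for any given sector $S$.
\item \emph{Ramis--Sibuya} \cite{Ba,MR}. Let $f_\pm$ be bounded and holomorphic on $S_\pm(r,\epsilon)\times\D$, with exponentially small difference on the overlap. Then $f_\pm$ have a common Gevrey-$1$ expansion on proper subsectors, uniformly in $\y$. This expansion is therefore $1$-summable, with sum $f_\pm$, in the directions $\theta$ such that $|\theta\mp\pi/2|<\epsilon$.
\item \emph{Watson} \cite{Ba}. A holomorphic function which is exponentially small on a sector of opening greater than $\pi$ is zero.
\item \emph{Malgrange} \cite{Mal}. For $p,q\in\C\{v\}$ with $p\neq0$, the operator $p\,\frac d{dv}+q$ on $\C\{v\}$ has index $1-\operatorname{ord}_0p$.
\end{itemize}

The residue is a formal invariant, since no quadratic resonant term is changed by a conjugacy tangent to the identity. By Brjuno's theorem, div-integrability is a formal invariant too. Hence stability depends only on $[Y]$.

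\section{Preparation up to a flat remainder}

\begin{prop}\label{prop:formal}
Assume that $Y$ is non-degenerate and div-integrable, or that it satisfies \textup{(S2)}. Let $a=\res(Y)$. There are a polydisc $\D$ and a formal diffeomorphism $\hat\Phi$, with components in $\mathcal O(\D)[[x]]$, which conjugates $Y$ to a vector field \eqref{eq:N}. In case \textup{(S2)} we have $a=0$. If $a\ne0$ then $d$ is constant, so that $N=\Yn$ and $\hat\Phi$ is the map of Theorem~\ref{thm:B}.
\end{prop}

\begin{proof}
We first examine (S2). Take any formal normal form \eqref{eq:PD} of $Y$, and let $H$ be the first integral in these coordinates. Each weight component of $H$ is a first integral. Its terms of lowest degree show that it vanishes unless the weight is $0$. So $H=H(x,v)$ and $H(0,v)=v+O(v^2)$. The equation $XH=0$, read modulo $x^2$, gives
\begin{equation}\label{eq:gS2}
g=O(x^2).
\end{equation}
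Hence $a=0$, and $Y$ is div-integrable by Brjuno's theorem.

\emph{Step 1: the hyperplane $x=0$.} In all cases we may now assume that $Y|_{x=0}=U(\y)\,\cC$ with $U(0)=1$. Define $c$ by requiring that $1/(1+c(v))$ be the weight $0$ part of $1/U$. Then $(1+c)/U-1$ has no term of weight $0$, so it equals $\cL_\cC\gamma$ for an analytic $\gamma$ with $\gamma(0)=0$. The map $(y_1e^{-\gamma},y_2e^{\gamma})$ conjugates $U\cC$ to $Y_0=(1+c(v))\cC$.

\emph{Step 2: non-resonant terms.} For $m\ge1$, the change $\y\mapsto\y+x^m\phi(\y)$ adds $[Y_0,\phi]$ to the coefficient of $x^m$, and does not affect the previous ones. If $\phi$ has weight $n$, then
\[
[Y_0,\phi]=n(1+c)\phi-B_0\phi,\qquad B_0\phi:=c'(v)(\cL_\phi v)\,\cC .
\]
Since $B_0^2=0$, for $n\ne0$ this operator has the inverse $\frac1{n(1+c)}+\frac{B_0}{n^2(1+c)^2}$. We can therefore remove the non-resonant part of each coefficient in turn, with $\phi$ holomorphic on a polydisc independent of $m$. For $m=1$ we have $\phi(0)=0$, because $F_1,F_2$ have order at least two. We reach the form \eqref{eq:PD}, with formal dependence on $x$ and $g=xb(v)+O(x^2)$, where $b(0)=a$.

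\emph{Step 3: the function $g$.} If $a\neq0$, solve $vb\,h'=a-b$ with $h(0)=0$. The change $\y\mapsto e^{h(v)/2}\y$ replaces $b$ by $a$. In case (S2) we already have $b=0=a$, by \eqref{eq:gS2}.

For $m\ge1$, the change $\y\mapsto e^{x^mh(v)/2}\y$ adds $(m+av\partial_v)h$ to the coefficient of $x^{m+1}$ in $g$. For each fixed $m$ we have $\inf_{k\ge0}|m+ka|>0$, so $m+av\partial_v$ is invertible on the holomorphic functions of any disc centered at $0$. By induction we obtain $g=ax$.

\emph{Step 4: the function $\omega$.} The change $(y_1e^{-f},y_2e^{f})$, with $f=f(x,v)$, preserves $v$ and adds $x(x\partial_x+av\partial_v)f$ to $\omega$. As in Step~3, this removes all the terms of order at least two in $x$. If $a\ne0$, it also makes the coefficient of $x$ constant.

Only finitely many of these changes differ from the identity on $\{x=0\}$. The others are automorphisms of $\mathcal O(\D)[[x]]$, and their composition converges in the $x$-adic topology.
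\end{proof}

The Borel--Ritt theorem gives at once the following.

\begin{cor}\label{cor:flat}
For every $\epsilon$ and each sign, there is a sectorial diffeomorphism over $S_\pm(r,\epsilon)$, asymptotic to $\hat\Phi$, which conjugates $Y$ to $N+G$, with $G$ vertical and flat.
\end{cor}

\section{Sectorial analytic normalization}

In this section $N$ is of the form \eqref{eq:N}, with any $a\in\C$. Thus $\omega=1+c(v)+xd(v)$ and $g=ax$. We put
\[
w=vz^a,\qquad s=\max(0,-\Re a).
\]
The function $w$ is a first integral of $X$. We look for $\Theta=\Id+\varphi$ conjugating $N$ to $N+G$, which means that
\begin{equation}\label{eq:conj}
\cL_N\Theta=(N+G)\circ\Theta .
\end{equation}

\begin{prop}\label{prop:key}
Let $\pi/4<\epsilon'<\epsilon<\pi/2$, and let $G$ be vertical, holomorphic and flat on $S_\pm(r,\epsilon)\times\D$. For small $r'$ and $\D'$, there is a vertical, holomorphic and flat $\varphi$ in each of the following situations, where $S'=S_\pm(r',\epsilon')$.
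\begin{enumerate}
\item[(a)] If $\Re a\ge0$, then $\varphi$ is defined on $S'\times\D'$ and \eqref{eq:conj} holds.
\item[(b)] For any $a$, $\varphi$ is defined on $S'\times\D'$ and \eqref{eq:conj} holds on $\{v=0\}$.
\item[(c)] If $\Re a<0$, $G$ is divisible by $v$, and $\vartheta\in\R$, then $\varphi$ is defined on the part of $S'\times\D'$ where $v\ne0$ and $|\arg w-\vartheta|<\eta$. Equation \eqref{eq:conj} holds there, and $\varphi/v$ is flat. The data $r'$, $\D'$ and $\eta\in(0,1]$ do not depend on $\vartheta$.
\end{enumerate}
\end{prop}

We treat the sector which is bisected by $i\R_+$ in the variable $z$, with $-\pi/2<\arg z<3\pi/2$. For the other sector, reflect all the domains and paths in the real axis.

\subsection{Domains and integration paths}

Choose $K>1$ with $\epsilon'<\arctan K<\epsilon$, and put
\[
\delta=\frac1{2K},\qquad m(\xi)=\Im\xi+K|\Re\xi| .
\]
Choose $\theta_0\in(0,\frac12\arctan\delta)$ and $c_0\in(0,1)$ so that two conditions hold whenever $|\theta|\le\theta_0$. First, the sector $e^{i\theta}\{m>0\}$ lies within the directions of $S_\pm(r,\epsilon)$. Second, $m(e^{-i\theta}z)\ge c_0|z|$ in the directions of $S'$.

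Given $w_0>0$ and $R\ge1$, we define in each case a set $\Omega$ of pairs $(z,v)$ and a function $\fm$ on it.
\begin{enumerate}
\item[(a)] $\Omega=\{m(z)>R,\ |w|<w_0\,m(z)^{\Re a}\}$ and $\fm=m(z)$.
\item[(b)] $\Omega=\{m(z)>R,\ v=0\}$ and $\fm=m(z)$.
\item[(c)] Let $\eta=\min(s\theta_0,1)$. For $|\arg w-\vartheta|<\eta$, write
\[
\zeta(w):=\big(w_0e^{i\vartheta}/w\big)^{1/s}=te^{i\theta},\qquad t>0,\quad|\theta|<\theta_0 .
\]
Then $\Omega$ is the set where $t>2R$ and $\xi:=e^{-i\theta}z$ belongs to
\[
U_t=\{m(\xi)>R,\ |\Re\xi|+\delta|\Im\xi|<t\},
\]
and $\fm=m(\xi)$. The set $U_t$ is a rhombus from which a downward wedge has been removed.
\end{enumerate}

\begin{lem}\label{lem:paths}
There is $\kappa\ge1$, depending only on $K$ and $a$, such that the following hold.
\begin{enumerate}
\item On $\Omega$ we have $R<\fm\le\kappa|z|$ and $|v|\le\kappa w_0$.
\item Let $z\in S'$ and $|v|<r''$, with $r',r''$ small. Assume $v=0$ in case \textup{(b)}, and $|\arg w-\vartheta|<\eta$ in case \textup{(c)}. Then $(z,v)\in\Omega$ and $\fm\ge c_0|z|$.
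\item From each $p\in\Omega$ start two paths $\gamma_\pm$ in $\Omega$, on which $w$ is constant and
\begin{equation}\label{eq:paths}
\pm\Re\,dz\ge\frac{d\sigma}\kappa,\qquad \fm\ge\frac{\fm(p)+\sigma}\kappa .
\end{equation}
Here $\sigma$ is the arc length in the variable $z$. In cases \textup{(a)} and \textup{(b)} the paths are the rays of direction $i\pm\delta$. In case \textup{(c)} they end at $z=\pm\zeta(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\fm\le(K+1)|z|$, and the ratio of $|w|$ to $|v||z|^{\Re a}$ lies between $e^{-2\pi|a|}$ and $e^{2\pi|a|}$. This gives (1) and (2) in cases (a) and (b). In case (c) we have $|w|=w_0t^{-s}$ and $|z|\le t/\delta$, which gives (1). Moreover $|v|<r''$ implies $t\ge2|z|$ if $r''$ is small, which gives (2).

Along $\xi+\tau(i\pm\delta)$, with $\tau\ge0$, the function $m$ increases at a rate at least $1-K\delta=1/2$. This proves (3) in cases (a) and (b).

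In case (c) we construct $\gamma_+$ in the variable $\xi$; the path $\gamma_-$ is symmetric. The ray of direction $i+\delta$ leaves the rhombus through the side joining $it/\delta$ to $t$, and on this side $m\ge Kt$. Follow the ray until just before it leaves, and then go straight to the vertex $t$. On this second segment $m\ge t/2>R$, while $\fm(p)+\sigma$ is at most a constant times $t$. This gives the second inequality in \eqref{eq:paths}. Both segments satisfy $\delta|\Im\,d\xi|\le\Re\,d\xi$. Since $|\theta|<\frac12\arctan\delta$, the first inequality follows.
\end{proof}

\subsection{Resolution of the homological equation}

Choose $\rho<1$ so small that $G$ and $\omega$ are bounded for $\y\in\D_{4\rho}$ and small $x$, and that $|c(v)|\le1/(4\kappa)$ for $|v|\le\rho^2$. Put $w_0=\rho^2/\kappa$, so that $|v|\le\rho^2$ on $\Omega$. We take $R$ so large that $G$ is defined over $\Omega$ and
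\begin{equation}\label{eq:small}
|\omega-1|+2|ax|\le\frac1{2\kappa}\quad\text{on }\Omega .
\end{equation}
The constants in the estimates below do not depend on $R$ or $\vartheta$.

Let $\cA_\ell$ be the Banach space of series $f=\sum_nf_n\yy n$, with $f_n$ holomorphic on $\Omega$, such that
\[
\|f\|_\ell=\sum_n\rho^{|n|}\sup_\Omega\big(\fm^\ell|f_n|\big)<\infty .
\]
Its elements are functions on $\{\y\in\D_\rho,\ (z,y_1y_2)\in\Omega\}$. The product $\yy n\yy{n'}$ equals $v^k\yy{n+n'}$ with $2k=|n|+|n'|-|n+n'|$. Since $|v|\le\rho^2$, we get
\[
\|ff'\|_{\ell+\ell'}\le\|f\|_\ell\|f'\|_{\ell'},\qquad \|f\|_\ell\le R^{-1}\|f\|_{\ell+1}.
\]
Put $j=0$ in cases (a) and (b), and $j=1$ in case (c). Let $\cB_\ell$ be the space of pairs $v^j(f_1,f_2)$ with $f_i\in\cA_\ell$, normed by $\max_i\|f_i\|_\ell$.

Consider the operator
\[
P\varphi=\cL_N\varphi-\omega J\varphi-\tfrac{ax}2\varphi .
\]
By \eqref{eq:modes}, it acts on the coefficient $\varphi_{i,n}$ as $X+q_{i,n}$, where
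\[
q_{i,n}=\nu\omega+(|n|-1)\frac{a}{2z},\qquad \nu=n-J_i .
\]
Following \eqref{eq:var}, we define an operator $T$ by
\begin{equation}\label{eq:T}
(Th)_{i,n}(p)=\int_\gamma\exp\Big(-\int_z^{z'}q_{i,n}\Big)\,h_{i,n}\,dz',
\end{equation}
where $\gamma=\gamma_+$ if $\nu\ge0$ and $\gamma=\gamma_-$ if $\nu<0$.

\begin{lem}\label{lem:T}
For $\ell\ge s+2$, the operator $T:\cB_\ell\to\cB_{\ell-1}$ is bounded and $PT=\Id$. Moreover $T$ maps a pair of the form $fJ\y$, with $f$ scalar, to a pair of the same form.
\end{lem}

\begin{proof}
Along a leaf we have $v(z')=v(z)\exp(-\int_z^{z'}a/z)$. So factoring out $v^j$ amounts to replacing $q_{i,n}$ by $q=q_{i,n}+ja/z$.

Suppose that $\nu\neq0$. Since $\big||n|-1\big|\le|\nu|$, inequality \eqref{eq:small} gives $|q/\nu-1|\le1/(2\kappa)$. By \eqref{eq:paths}, the exponential in \eqref{eq:T} is then at most $e^{-\sigma/(2\kappa)}$ in modulus. An integrand bounded by $\fm^{-\ell}$ thus gives a result bounded by $2\kappa^{\ell+1}\fm(p)^{-\ell}$.

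Suppose that $\nu=0$. Then $|n|=1$ and $q=ja/z$. The exponential is $(z'/z)^{-ja}$, which is $O\big((1+\sigma/\fm(p))^s\big)$ because $|z'|\le|z|+\sigma$ and $\fm(p)\le\kappa|z|$. An integrand bounded by $\fm^{-\ell}$ gives a result bounded by a constant times
\[
\fm(p)^{-s}\int_0^\infty(\fm(p)+\sigma)^{s-\ell}\,d\sigma\le\fm(p)^{1-\ell}.
\]
These bounds are uniform in $n$, so they give the norm estimate.

In cases (a) and (b), the integrals are holomorphic in $p$ by dominated convergence. In case (c), the set $U_t$ is simply connected and contains the segments $\pm[t/2,t)$, and the integrand is bounded on each leaf. So we may integrate along any path of $e^{i\theta}U_t$ from $z$ to $\pm\zeta(w)/2$, and then along the segment to $\pm\zeta(w)$. As $\zeta$ is holomorphic, so is the integral. In all cases, differentiation along the leaves gives $PT=\Id$.

Finally, $y_i\yy\nu$ equals $\yy n$ if $|n|=|\nu|+1$, and $v\yy n$ if $|n|=|\nu|-1$. Using the formula for $v(z')$ in the second case, we find that $T(f_\nu\yy\nu J\y)=\tilde f_\nu\yy\nu J\y$. Here $\tilde f_\nu$ is the integral \eqref{eq:T} of $f_\nu$, with $q_{i,n}$ replaced by $\nu\omega+|\nu|a/(2z)$, and it does not depend on $i$.
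\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

The vertical part of $N$ is $\omega(x,v)J\y+\frac{ax}2\y$. Expanding it at $\y+\varphi$, we write \eqref{eq:conj} as
\begin{equation}\label{eq:fp}
(P-B)\varphi=Q(\varphi)+G(x,\y+\varphi),\qquad B\varphi:=\partial_v\omega\cdot(y_2\varphi_1+y_1\varphi_2)\,J\y ,
\end{equation}
where $Q$ is the Taylor remainder of order two.

The operator $B$ is bounded on each $\cB_\ell$. Its values have the form $fJ\y$, and it vanishes on such pairs. Lemma~\ref{lem:T} therefore gives $BTB=0$. It follows that $\widetilde T=T+TBT$ satisfies $(P-B)\widetilde T=\Id$. It is bounded from $\cB_k$ to $\cB_{k-2}$ for $k\ge s+3$.

Let $\ell=s+3$, and let $\varphi$ be in the unit ball of $\cB_\ell$. For large $R$ we have $\|y_i+\varphi_i\|_0\le2\rho$. We can then substitute $\y+\varphi$ in the Taylor series of any function bounded on $\D_{4\rho}$, and the result is bounded and Lipschitz in $\varphi$.

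Since $G$ is flat and $|x|\le\kappa/\fm$, the map $\varphi\mapsto G(x,\y+\varphi)$ is bounded and Lipschitz with values in $\cB_k$, for every $k$. In case (c) we use here that $G$ is divisible by $v$ and that $(y_1+\varphi_1)(y_2+\varphi_2)\in v\cA_0$. Likewise $Q$ is bounded and Lipschitz with values in $\cB_{2\ell}\subset\cB_{\ell+3}$. Hence
\[
\varphi\longmapsto\widetilde T\big(Q(\varphi)+G(x,\y+\varphi)\big)
\]
is bounded and Lipschitz with values in $\cB_{\ell+1}$. The inclusion of $\cB_{\ell+1}$ in $\cB_\ell$ has norm at most $1/R$. For large $R$, this map is thus a contraction of the unit ball of $\cB_\ell$, and its fixed point solves \eqref{eq:fp}.

If the fixed point lies in $\cB_k$ with $k\ge\ell$, the right-hand side of \eqref{eq:fp} lies in $\cB_{2k}$. So the fixed point lies in $\cB_{2k-2}\subset\cB_{k+1}$. By induction it lies in every $\cB_k$, and Lemma~\ref{lem:paths}(2) shows that $\varphi/v^j$ is flat on the announced domain. In case (b), the series $\sum_n\varphi_n(z)\yy n$ extends $\varphi$ from $\{v=0\}$ to the whole polydisc. \qed

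\subsection{Proof of Theorem \ref{thm:cut}}

The first assertion is Proposition~\ref{prop:formal}. Apply Corollary~\ref{cor:flat} with an opening close to $2\pi$, and then Proposition~\ref{prop:key}(b). We obtain a sectorial diffeomorphism $\Psi$, asymptotic to $\hat\Phi^{-1}$, such that $\Psi^*Y=N+G$ with $G$ flat and divisible by $v$. In particular the two surfaces $\Psi(\{y_i=0\})$ are invariant by $Y$.

Let $\Theta_\vartheta$ be given by Proposition~\ref{prop:key}(c), and put $\Psi_\vartheta=\Psi\circ\Theta_\vartheta$. This map conjugates $N$ to $Y$ and has the required expansion.

Since $\varphi/v$ is flat, the components of $\Theta_\vartheta$ are $y_i(1+O(x))$. Fix $x$ and use the coordinates $u_i=\log y_i$. The domain lifts to disjoint translates of a convex set
\[
\{\Re u_1,\Re u_2<\log\rho',\ |\Im(u_1+u_2)-\mathrm{const}|<\eta\},
\]
on which $\Theta_\vartheta$ reads $u\mapsto u+O(x)$. On the set defined by $\rho'/2$ and $\eta/2$, Cauchy's inequalities show that this map is $C^1$-close to the identity for small $x$. So it is injective there, and its image contains the set defined by $\rho'/4$ and $\eta/4$.

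Two points with the same image under $\Theta_\vartheta$ have logarithms at distance $O(x)$. These lie in the same translate, so the points coincide. This proves (1), with $\eta/2$ in place of $\eta$. Finitely many intervals $|\arg w-\vartheta|<\eta/4$ cover the circle, which proves (2). \qed

\section{Uniqueness and 1-summability}

In this section $N$ is of the form \eqref{eq:N} with $\Re a\ge0$.

\begin{prop}\label{prop:iso}
Let $\Theta$ be a sectorial diffeomorphism over any sector, with $\Theta_*N=N$ and $\Theta-\Id$ flat. After shrinking the domain, $\Theta-\Id$ is exponentially small.
\end{prop}

The proof uses the following lemma.

\begin{lem}\label{lem:exp}
Let $\chi$ be one of the functions $ax$ and $J_i\omega+ax/2$. If $f$ is flat and $h=\cL_Nf-\chi f$ is exponentially small, then $f$ is exponentially small after shrinking the domain.
\end{lem}

\begin{proof}
By \eqref{eq:modes} we have $Xf_n+q_nf_n=h_n$, with $q_n=n\omega+|n|ax/2-\chi$. Put $\nu=n$ if $\chi=ax$, and $\nu=n-J_i$ otherwise.

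If $\nu\ne0$, then $|q_n/\nu-1|\le1/2$ on a small domain, uniformly in $n$. Apply \eqref{eq:var} on the horizontal segment from $z$ to $z_1=z+\operatorname{sign}(\nu)\tau|z|$, where $\tau>0$ is small and fixed. Along it $|v|$ changes by a bounded factor, so the segment stays in the original domain if it starts in a smaller one. The exponential factors are at most $1$, and the first of them is at most $e^{-\tau|z|/2}$. By \eqref{eq:cauchy} we get $|f_n|\le C\rho^{-|n|}e^{-c|z|}$, with $C,c>0$ independent of $n$.

If $\nu=0$, then $q_n$ is $-ax$ or $0$. Apply \eqref{eq:var} on the ray $z\cdot[1,\infty)$. Along it $|v|$ does not increase, because $\Re a\ge0$. The exponential factors grow at most polynomially, and the boundary term tends to $0$ because $f$ is flat. So $f_n$ is exponentially small.

Summing over $n$ on a smaller polydisc gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
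The vertical components of $\Theta$ satisfy
\[
\cL_N\Theta_i=\big(J_i\,\omega(x,\Theta_1\Theta_2)+ax/2\big)\Theta_i .
\]
Hence $f=\Theta_1\Theta_2-v$ satisfies $\cL_Nf=axf$, and it is exponentially small by Lemma~\ref{lem:exp}. It follows that
\[
\big(\cL_N-J_i\omega-ax/2\big)(\Theta_i-y_i)=J_i\big(\omega(x,\Theta_1\Theta_2)-\omega(x,v)\big)\Theta_i
\]
is exponentially small. A second application of the lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Proposition~\ref{prop:formal} applies to $Y$, and $\Re a\ge0$. By Corollary~\ref{cor:flat} and Proposition~\ref{prop:key}(a), for every $\epsilon$ there are sectorial diffeomorphisms $\Phi_\pm$ over $S_\pm(r,\epsilon)$, asymptotic to $\hat\Phi$, which conjugate $Y$ to $N$.

On both components of the overlap, Proposition~\ref{prop:iso} applies to $\Phi_+\circ\Phi_-^{-1}$. So $\Phi_+-\Phi_-$ is exponentially small there. Since $\epsilon$ is arbitrary, the Ramis--Sibuya theorem shows that $\hat\Phi$ is $1$-summable in every non-real direction, with sums $\Phi_\pm$.

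If $\Phi'$ is another conjugacy over $S_\pm(r,\epsilon)$ asymptotic to $\hat\Phi$, then $\Phi'\circ\Phi_\pm^{-1}=\Id$ by Proposition~\ref{prop:iso} and Watson's lemma.
\end{proof}

\begin{rem}
If $a\in i\R\setminus\{0\}$, the first integral $w$ is bounded on sectors. Then $(x,y_1e^{-w},y_2e^{w})$ is a non-trivial sectorial diffeomorphism preserving $N$. So tangency to the identity, which ensures uniqueness when $\Re a>0$ \cite{B2}, no longer does so on this line.
\end{rem}

\section{Obstructions to sectorial normalization}

Let $N$ be an analytic normal form \eqref{eq:PD} which is not stable. Put $a=\partial_xg(0,0)$, which is its residue, and $b(v)=\partial_xg(0,v)$. At least one of the following holds:
\begin{enumerate}
\item[(I)] $\Re a<0$;
\item[(II)] $g(0,v)\not\equiv0$;
\item[(III)] $g(0,v)\equiv0$, $a=0$ and $b\not\equiv0$.
\end{enumerate}
Indeed, if (I) and (II) fail and $a\ne0$, then (S1) holds. If $g=O(x^2)$, then $X/x^2$ is a regular vector field transverse to $\{x=0\}$. It has a first integral $v(1+O(x))$, and (S2) holds.

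Put $\mu=\omega+g/2$. An analytic change $y_i\mapsto e^{f_i(x)}y_i$, with $f_i(0)=0$, preserves these three cases and the shape of $Y_A$. Using such a change, we may assume that
\[
g(x,0)=ax,\qquad \mu(x,0)=1+\mu_1x .
\]

\subsection{Reduction to a linear equation}

For $Y_A=N+Ay_2\cC$ we have $\cL_{Y_A}v=gv$ and $\cL_{Y_A}(1/y_2)=-\mu/y_2-A$. For $\alpha=\alpha(x,v)$, the map
\[
\Phi_\alpha=\Big(x,\ y_1(1+\alpha y_2),\ \frac{y_2}{1+\alpha y_2}\Big)
\]
preserves $v$ and changes $1/y_2$ into $1/y_2+\alpha$. It therefore conjugates $Y_A$ to $N$ if and only if
\begin{equation}\label{eq:lin}
X\alpha+\mu\alpha=A .
\end{equation}
Since $\mu(0,0)=1$ and $X$ raises the order, this equation has a unique solution in $\C[[x,v]]$. Hence $Y_A\in[N]$ for every $A$.

Let $\omega$, $g$ and $A$ be bounded and holomorphic for $|x|,|v|<r_0$, where $r_0<1$. Put
\[
U=\{\Re z>1/r_0\}\cup\{|\Im z|>1/r_0\}.
\]
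We also solve \eqref{eq:lin} by a formal series $\alpha[A]=\sum_j\alpha_j(z)v^j$ whose coefficients are bounded on $U$. The equation for $\alpha_j$ is
\[
-\alpha_j'+(1+\beta_j/z)\,\alpha_j=h_j,\qquad\beta_j=\mu_1+ja .
\]
Here $h_j$ is the coefficient of $v^j$ in $A$, plus a combination of $\alpha_0,\dots,\alpha_{j-1}$ with bounded coefficients. We take
\begin{equation}\label{eq:alphaj}
\alpha_j(z)=\int_0^\infty e^{-t}(1+t/z)^{-\beta_j}h_j(z+t)\,dt .
\end{equation}
On $U$ we have $|1+t/z|^{\pm1}\le1+t$. So each $\alpha_j$ is bounded on $U$, and depends linearly and continuously on $A$. If $v^k$ divides $A$, it divides $\alpha[A]$.

Call a sector \emph{admissible} if it lies in $U$ and contains one of the two imaginary directions.

\begin{lem}\label{lem:red}
Suppose that a sectorial diffeomorphism $\Phi$, over a sector containing an imaginary direction, conjugates $Y_A$ to an analytic normal form $N'$. Then $\alpha[A]$ converges to a bounded function on $S\times\{|v|<\rho\}$, for some admissible $S$ and some $\rho>0$.
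\end{lem}

\begin{proof}
Restrict $\Phi$ to a domain $S\times\D$ on which it is bounded, with $S$ admissible. The sector $S$ contains rays on which $\Re z\to+\infty$ and rays on which $\Re z\to-\infty$. Consequently:
\begin{equation}\label{eq:rigid}
\text{a bounded solution on $S$ of $x^2f'+(\nu+o(1))f=0$, with $\nu\in\mathbb Z\setminus\{0\}$, is zero.}
\end{equation}
The curve $x\mapsto\Phi(x,0)$ is an integral curve of $N'$ which tends to the origin. By \eqref{eq:rigid}, both of its vertical components vanish.

Let $\alpha=\alpha[A]$ and $\Theta=\Phi\circ\Phi_\alpha^{-1}$. The vertical components of $\Theta$ are formal series in $\y$ without constant term, whose coefficients are bounded on $S$. They satisfy $\cL_N\Theta=N'\circ\Theta$.

Suppose that $\Theta$ has a non-resonant term. Take one of least degree, say $f(x)y_1^{j_1}y_2^{j_2}$ in $\Theta_i$. The terms of lower degree contribute only resonant terms to the equation. Comparing coefficients gives
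\[
x^2f'+\big(j_2-j_1-J_i+O(x)\big)f=0,
\]
which contradicts \eqref{eq:rigid}. So $\Theta_1=y_1u(x,v)$, and
\[
\Phi_1=\Theta_1\circ\Phi_\alpha=y_1u+v\alpha u .
\]
The two terms on the right are weight components of $\Phi_1$. By \eqref{eq:cauchy}, $u$ and $v\alpha u$ converge and are bounded for small $v$. Since $\Phi$ is tangent to the identity, $u(x,0)\to1$ as $x\to0$. After shrinking the domain we have $|u|\ge1/2$, and the lemma follows.
\end{proof}

\subsection{Divergence of the solution}

In case (II), consider the operator
\[
\Delta=g(0,v)\,v\partial_v+\mu(0,v).
\]
It is bijective on $\C[[v]]$, because $\Delta v^k=v^k+O(v^{k+1})$. On $\C\{v\}$ its index is negative by Malgrange's theorem. So there is $A_0\in\C\{v\}$ which is not in $\Delta(\C\{v\})$. Subtracting the image of a polynomial, we may assume that $v^M$ divides $A_0$. We reduce $r_0$ so that $A_0$ is bounded for $|v|<r_0$.

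In all three cases, let $\mathscr H$ be the Banach space of bounded holomorphic functions on $\{|x|,|v|<r_0\}$ which are divisible by $x^Mv^M$.

\begin{prop}\label{prop:div}
Let $S$ be admissible and let $L\ge1$. There is no constant $C$ such that
\begin{equation}\label{eq:unif}
\sup_S|\alpha_j[A]|\le CL^j\|A\|\qquad\text{for all }A\in\mathscr H\text{ and }j\ge0 .
\end{equation}
\end{prop}

We assume \eqref{eq:unif} and reach a contradiction in each case.

\begin{proof}[Proof in case \textup{(I)}]
Take $A=x^Mv^k$ with $k\geq M$, and fix $z\in S$. Then $h_k=z^{-M}$. Put $u_k=1-M-\beta_k$, so that $\Re u_k=k|\Re a|+O(1)$. For large $k$, formula \eqref{eq:alphaj} gives
\begin{equation}\label{eq:gamma}
\alpha_k(z)=e^zz^{\beta_k}\Big(\Gamma(u_k)-\int_0^ze^{-t}t^{u_k-1}\,dt\Big).
\end{equation}
The integral is at most $e^{O(k)}$ in modulus, and $|z^{\beta_k}|=e^{O(k)}$. Stirling's formula then gives
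\[
\log|\alpha_k(z)|=|\Re a|\,k\log k+O(k).
\]
This contradicts \eqref{eq:unif}, since $\|A\|\le1$.
\end{proof}

\begin{proof}[Proof in case \textup{(II)}]
On every small closed disc centered at $0$, we have an estimate
\begin{equation}\label{eq:below}
\sup|f|\le C'\sup|\Delta f|
\end{equation}
for all $f$ holomorphic near the disc. If not, there are functions $f_n$ with $\sup|f_n|=1$ and $\Delta f_n\to0$. Since $vg(0,v)$ does not vanish on the boundary circle, the derivatives $f_n'$ are uniformly bounded on the circle, hence on the disc. A subsequence then converges uniformly to a non-zero solution of $\Delta f=0$, which is impossible.

Take $A=x^MA_0(v)$. By \eqref{eq:unif}, $\alpha=\alpha[A]$ is bounded on the product of $S$ and a disc. Suppose that $\alpha=O(x^m)$ with $0\le m\le M$. After shrinking the domain, \eqref{eq:lin} and Cauchy's inequalities give
\[
\Delta\alpha=x^MA_0+O(x^{m+1}).
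\]
If $m<M$, then \eqref{eq:below} yields $\alpha=O(x^{m+1})$. By induction, $\alpha/x^M$ is bounded and $\Delta(\alpha/x^M)=A_0+O(x)$. Let $x\to0$. Montel's theorem provides a holomorphic solution of $\Delta f=A_0$, contrary to the choice of $A_0$.
\end{proof}

\begin{proof}[Proof in case \textup{(III)}]
Take $A=x^Mv^k$, where $k$ will tend to infinity. Since $v^k$ divides $\alpha=\alpha[A]$, the bound \eqref{eq:unif} gives
\begin{equation}\label{eq:schwarz}
|\alpha(z,v)|\le2C(L|v|)^k\qquad\text{for }z\in S,\ |v|\le1/(2L).
\end{equation}
We shall contradict this by a saddle-point estimate along a suitable leaf.

Let $p\ge1$ be the order of $b$. Fix $\tau_0>0$ with $(1+p\tau_0)^{-1/p}<1/(4L)$. Fix a direction $\arg z=\theta$ of $S$ with $|\theta|<\pi/2$.

\emph{Step 1: the limit phase.} For small $\delta>0$, choose $v_\delta$ such that $b(v_\delta)=-\delta\mu(0,v_\delta)$ and $v_\delta\to0$ as $\delta\to0$. Let $V$ solve
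\[
\xi V'=-Vb(V),\qquad V(1)=v_\delta .
\]
As a function of $\tau=\delta\log\xi$, the quotient $u=V/v_\delta$ satisfies $du/d\tau=(1+o(1))u^{p+1}$ as $\delta\to0$, uniformly for bounded $u$. Consider the compact set
\[
\Sigma=\{e^{-\tau_0/\delta}\le|\xi|\le\delta^{-2},\ |\arg\xi|\le\pi/2\}.
\]
Its image in the $\tau$-plane tends to the segment $[-\tau_0,0]$. So $V$ is holomorphic near $\Sigma$, and uniformly on $\Sigma$,
\[
u=(1+o(1))(1-p\delta\log\xi)^{-1/p}.
\]
Define
\[
\psi(\xi)=-\int_1^\xi\mu(0,V)\,d\xi+\frac1\delta\log u .
\]
Then $\psi(1)=\psi'(1)=0$, and on $\Sigma$,
\begin{equation}\label{eq:psi}
\psi'=-\mu(0,V)-\frac{b(V)}{\delta\xi}=-1+o(1)+\frac{1+o(1)}{\xi\,(1-p\delta\log\xi)} .
\end{equation}

Let $\xi_0=e^{-\tau_0/\delta}e^{i\theta}$ and $\xi_1=\delta^{-2}e^{i\theta}$. Let $\Gamma_0$ be the path which follows the circular arc from $\xi_0$ to $|\xi_0|$, then the real segment to $|\xi_1|$, and then the circular arc to $\xi_1$. For small $\delta$ the following hold.
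\begin{itemize}
\item[(i)] \emph{On both arcs, $\Re\psi+\delta^{-1}\log L<0$.} On the first arc, $|u|\le1/(3L)$ and $|\int_1^\xi\mu|\le2$. On the second, $|u|\le2$ and $\Re\int_1^\xi\mu\ge\frac12\delta^{-2}\cos\theta$.
\item[(ii)] \emph{On $[\frac12,\frac32]$, the function $h=-\psi/(\xi-1)^2$ has positive real part.} Indeed, by \eqref{eq:psi}, $\psi$ is close to $1-\xi+\log\xi$ on the disc $|\xi-1|\le3/4$.
\item[(iii)] \emph{On the rest of the real segment, $\Re\psi<0$.} By \eqref{eq:psi}, $\Re\psi$ decreases for $\xi\ge3/2$. It increases for $\xi\le1/2$, because there $\xi(1-p\delta\log\xi)\le\xi^{1-p\delta}\le2^{p\delta-1}$.
\end{itemize}
We fix such a $\delta$, small enough also that $|V|<1/(4L)$ on $\Sigma$.

\emph{Step 2: an upper bound.} Put $z=\delta k\xi$. Let $v=V_k(\xi)$ be the leaf of $X$ with $V_k(1)=v_\delta$. It satisfies $V_k'=-\delta k\,V_k\,g(1/z,V_k)$. Since $g=xb(v)+O(x^2)$, we have $V_k\to V$ uniformly near $\Sigma$ as $k\to\infty$. Hence
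\[
\psi_k:=-\int_1^\xi\mu(1/z,V_k)\,d\xi+\frac1\delta\log\frac{V_k}{v_\delta}-\frac M{\delta k}\log\xi
\]
tends uniformly to $\psi$. For large $k$, the segment $[\xi_0,\xi_1]$ corresponds to points $z\in S$. On it, equation \eqref{eq:lin} reads
\[
\frac d{d\xi}\Big(\alpha\,\exp\Big(-\delta k\int_1^\xi\mu\Big)\Big)=-(\delta k)^{1-M}\,v_\delta^k\,e^{\delta k\psi_k}.
\]
Integrate from $\xi_0$ to $\xi_1$ and divide by $v_\delta^k$. By \eqref{eq:schwarz}, the boundary terms are at most
\[
2C\exp\Big(\delta k\big(\Re\psi(\xi_i)+\delta^{-1}\log L+o(1)\big)\Big),\qquad i=0,1 .
\]
By (i), the integral $I_k=\int_{\xi_0}^{\xi_1}e^{\delta k\psi_k}d\xi$ is therefore $O(e^{-ck})$ for some $c>0$.

\emph{Step 3: a lower bound.} The integrand is holomorphic on $\Sigma$, so we may compute $I_k$ along $\Gamma_0$. By (i), (ii) and (iii), the part outside $[\frac12,\frac32]$ is exponentially small in $k$.

By Hurwitz's theorem, $\psi_k$ has a critical point $\xi_k^*\to1$, and $\psi_k(\xi_k^*)\to0$. Write $\psi_k=\psi_k(\xi_k^*)-(\xi-\xi_k^*)^2h_k$. Then $h_k\to h$ uniformly near $[\frac12,\frac32]$. Translate this segment by $\xi_k^*-1$, which costs an exponentially small error. By (ii) and dominated convergence, the integral over the translated segment equals
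\[
e^{\delta k\psi_k(\xi_k^*)}\,(\delta k)^{-1/2}\Big(\sqrt{\pi/h(1)}+o(1)\Big).
\]
Thus $|I_k|=e^{o(k)}$, which contradicts Step~2.
\end{proof}

\subsection{Proof of Theorems \ref{thm:neg} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Fix an admissible $S$ and an integer $L\geq1$. By Proposition~\ref{prop:div} and the Banach--Steinhaus theorem, the set of $A\in\mathscr H$ such that $\sup_j\sup_SL^{-j}|\alpha_j[A]|<\infty$ is meagre. There is a countable family of admissible sectors such that every admissible sector contains one of them. So, for all $A$ outside a meagre subset of $\mathscr H$, the conclusion of Lemma~\ref{lem:red} fails. Any such $A$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Stability depends only on the formal class, so Theorem~\ref{thm:pos} shows that (1) implies (2). Summation commutes with composition and differentiation (see \cite[Section~2]{B2}), so (2) implies (3).

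Assume (3). Then $[Y]$ contains an analytic normal form $N$. If $Y$ were not stable, $N$ would not be stable either. Theorem~\ref{thm:neg} would then give an element of $[Y]$ which is not sectorially normalizable. Hence (1) holds.
\end{proof}

\begin{rem}\label{rem:last}
\begin{enumerate}
\item The vector field \eqref{eq:ex} is $Y_A$ for $N=x^2\partial_x+\cC+ax\cE$ and $A=x^2/(1-v)$. The equations for the $\alpha_k$ are then decoupled, and every $\alpha_k$ with $k$ large is given by \eqref{eq:gamma} with $M=2$. If $\Re a<0$, the series $\alpha[A]$ diverges for every $z$, and Lemma~\ref{lem:red} forbids normalization. If $\Re a\ge0$, the vector field is stable.
\item Every non-degenerate class which is not div-integrable contains a vector field whose map $\hat\Phi$, as a series in $x$, has a divergent coefficient. If $\Yn$ diverges, this is already true of $\hat\Phi|_{x=0}$. Otherwise $N=\Yn$ falls under case (II). For $A=x^MA_0$, the formal solution of \eqref{eq:lin} is $\hat\alpha=x^M\Delta^{-1}A_0+O(x^{M+1})$. The series $\Delta^{-1}A_0$ diverges, and $\hat\Phi=\Phi_{\hat\alpha}$ by uniqueness.
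\end{enumerate}
\end{rem}

\end{document}
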